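\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcounter{sect}
\numberwithin{equation}{sect}
\newcommand{\heading}[1]{\refstepcounter{sect}\bigskip
\begin{center}{\sc \thesect. #1}\end{center}\nopagebreak}
\newcommand{\stat}[1]{\par\medskip{\sc #1.}}
\newcommand{\pf}{\par\smallskip\noindent{\it Proof.} }
\newcommand{\rem}{\par\medskip{\it Remark.} }
\newcommand{\eop}{\hfill$\Box$\par\medskip}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ot}{\,\overline{\otimes}\,}

\begin{document}
\begin{center}
{\bf A SHORT PROOF OF THE REDUCTION\\
OF FREENESS TO TENSOR INDEPENDENCE}\\[20pt]
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
By a theorem of Lenczewski, the free product of states on unital *-algebras is a restriction of a tensor product state, free variables being represented by series $\sum_k X(k)\ot p_k$ of simple tensors. We give a short proof for an arbitrary family of algebras. Series of the same shape define mutually orthogonal projections, one for each algebra, and freeness follows from a ping-pong argument in which no product of the variables is expanded. The monotone closure, in which the series are summed, is obtained as a completion. We also correct one relation in the original definition of the algebras, and show that a correction is necessary.
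\end{abstract}

\heading{Introduction}

Let $(\A_l,\mu_l)_{l\in L}$ be unital *-algebras with states, and let $*_{l\in L}\A_l$ be their free product with identified units. The {\it free product state} $*_{l\in L}\mu_l$ of Avitzour [Av] and Voiculescu [V] is the unital linear functional which vanishes on all products
\begin{equation}\label{word}
X_n\cdots X_2X_1,\qquad n\geq 1,\quad X_i\in\ker\mu_{l_i},\quad l_i\neq l_{i+1}.
\end{equation}
It is unique, because these products and the unit span the free product.

Lenczewski's hierarchy of freeness [L1] approximates this state by restrictions of tensor product states. In [L2, Theorems 5.3 and 5.5] he made the approximation exact. Each $\A_l$ is enlarged to an algebra $\HH(\A_l)$, which contains copies $X(1),X(2),\ldots$ of every $X\in\A_l$ and projections $q_{1,l}\leq q_{2,l}\leq\ldots$, and $\mu_l$ is extended to a state $\widehat\mu_l$ for which the copies are tensor independent. The theorem says that the series
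\begin{equation}\label{j}
j(X)=\sum_{k=1}^{\infty}X(k)\ot p_k^{(l)},\qquad X\in\A_l,
\end{equation}
define a unital *-homomorphism which pulls the tensor product of the $\widehat\mu_l$ back to $*_{l\in L}\mu_l$. Here $p_k^{(l)}$ are the increments of the sequence $\bigotimes_{l'\neq l}q_{k,l'}$.

The proof in [L2] has two parts. The first builds a `monotone closure', in which the series make sense, by adapting Berberian's calculus of domains [Be]. The second computes the image of an alternating product modulo an ideal. This is an induction which depends on the parity of the length and has three cases at each step; it is written out for two algebras. Among related works, [L1] uses factorization lemmas and induction on the order of approximation, and [L3] decomposes the mixed moments of the series over Motzkin paths. The closest to our argument is the GNS construction for the hierarchy, due to Franz, Lenczewski and Sch\"urmann [F-L-S], which we know from its account in [F-L, Section 2].

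Our proof rests on one further series,
\begin{equation}\label{e}
e_l=\sum_{k=1}^{\infty}(1-q_{k,l})\ot p_k^{(l)}.
\end{equation}
Think of $q_{k,l}$ as the event that the $l$-th tensor factor has height at most $k$. Then $e_l$ is the event that this factor is strictly higher than all the others. Two factors cannot both be strictly highest, so the $e_l$ are mutually orthogonal. Moreover, a centered element of $\A_l$ maps the kernel of $e_l$ into its range. Both facts are checked term by term, and freeness follows at once. Thus we need no formula for alternating products, no ideals and no description of the cyclic subspace, and the number of algebras plays no role. The calculus of domains is replaced by one short lemma.

The algebras, the states and formula (\ref{j}) are Lenczewski's, and the representation we use is that of [F-L-S]. The last step is the classical ping-pong argument. It is familiar from the free product representation [V], where the role of $e_l$ is played by the projection onto words beginning in the $l$-th space. Our completion imitates the strict completion of an algebra with local units [VD-V]. The contribution of this note is to find the ping-pong projections in the form (\ref{e}).

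One definition in [L2] needs repair. A relation printed there is not satisfied by the model which defines $\widehat\mu_l$, and we use the weaker relation (\ref{rel}), which is. The series and the formula for the states are unchanged.

Section 2 constructs the closure, Section 3 the algebras and states, and Section 4 proves the theorem. Section 5, which the proof does not use, settles what happens under the printed relation. We do not discuss the quantum semigroup of [L2].

\heading{Monotone closed operators}

Let $\B_0$ be a unital *-algebra with projections $q_1\leq q_2\leq\ldots$, and put $q_0=0$. We assume that each element of $\B_0$ commutes with $q_m$ for all sufficiently large $m$.

\stat{Definition 2.1} A sequence $(x_n)$ in $\B_0$ is {\it stable} if, for every $k$, the sequences $(x_nq_k)$ and $(x_n^*q_k)$ are eventually constant. It is {\it null} if they are eventually zero. The {\it monotone closure} $\B$ of $\B_0$ is the space of stable sequences modulo null sequences. The class of $(x_n)$ is written $[x_n]$, and a series stands for the class of its partial sums.

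\stat{Lemma 2.2} {\it Termwise operations make $\B$ a unital *-algebra. A unital *-representation of $\B_0$ on a pre-Hilbert space $W=\bigcup_k q_kW$ extends to $\B$ by $[x_n]w=\lim_n x_nw$, the sequence $(x_nw)$ being eventually constant.}

\pf For the first assertion only products need attention. Let $(x_n)$ and $(y_n)$ be stable, fix $k$, and let $z$ be the eventual value of $y_nq_k$. Choose $m\geq k$ such that $q_m$ commutes with $z$. Then $z=zq_m=q_mz$, so
$$
x_ny_nq_k=(x_nq_m)z\qquad\mbox{for large }n.
$$
This is eventually constant, and eventually zero if either sequence is null. The same applies to $y_n^*x_n^*$. Hence the stable sequences form a unital *-algebra in which the null sequences are a *-ideal.

If $w=q_kw$, then $x_nw=x_nq_kw$ is eventually constant, and eventually zero when $(x_n)$ is null. Identities for sums, products and adjoints pass to these eventual values. \eop

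In particular, the state $\varphi$ of $\B_0$ given by a unit vector of $W$ extends to the state $\varphi([x_n])=\lim_n\varphi(x_n)$ of $\B$, given by the same vector.

\rem This is the closure defined in [L2, Section 2]. There $\B_0$ is an increasing union of subalgebras $\B^{(n)}$. One takes sequences $x_n\in\B^{(n)}$ together with `domains' $q_{k(n)}$, $k(n)\uparrow\infty$, such that $x_{n'}-x_n$ and its adjoint vanish on $q_{k(n)}$ for $n'>n$. Such a sequence is stable. Conversely, given a stable sequence, prefix zeros and repeat terms to arrange that $x_n\in\B^{(n)}$; this does not change its class. Then take for $k(n)$ the largest $k\leq n$ with the required property. The same choice of domains shows that two sequences are equivalent in the sense of [L2] exactly when their difference is null. In both constructions the operations are termwise.

\heading{The algebras $\HH(\A)$ and their states}

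For a unital *-algebra $\A$, let $\HH_0(\A)$ be the universal unital *-algebra generated by unital copies $X\mapsto X(k)$ of $\A$, $k\geq1$, and by projections $q_1\leq q_2\leq\ldots$, subject to
\begin{equation}\label{rel}
q_mX(k)=X(k)q_m\qquad(k<m).
\end{equation}
Section 2 applies to it, and we denote its closure by $\HH(\A)$.

Let $\mu$ be a state on $\A$. Let $\pi$ be its GNS representation on a pre-Hilbert space $V$ with cyclic vector $\omega$, and let $P$ be the projection onto $\C\omega$. Let $W=V^{\otimes\infty}$ be the span of the simple tensors with almost all entries equal to $\omega$, and put $\Omega=\omega^{\otimes\infty}$. The operators
\begin{equation}\label{rep}
X(k)\mapsto 1^{\otimes(k-1)}\otimes\pi(X)\otimes1^{\otimes\infty},\qquad
q_k\mapsto 1^{\otimes(k-1)}\otimes P^{\otimes\infty}
\end{equation}
satisfy (\ref{rel}), so they represent $\HH_0(\A)$ on $W$. Since $P\pi(X)P=\mu(X)P$, we have, for $k\geq 1$,
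\begin{equation}\label{key}
W=\bigcup_m q_mW,\qquad q_k\Omega=\Omega,\qquad q_kX(k)q_k=\mu(X)q_k\ \mbox{ on }W.
\end{equation}
Let $\widehat\mu$ be the state of $\HH(\A)$ given by $\Omega$. The copies $X(k)$ are tensor independent with respect to $\widehat\mu$, and each has the distribution of $X$. The state of $\A*\C[P]$ given by $\omega$ is the Boolean extension of $\mu$, so $\widehat\mu$ is the tensor power of Boolean extensions used in [L2].

Now take a family $(\A_l,\mu_l)_{l\in L}$, and mark the objects attached to $\A_l$ by the index $l$. Put
$$
\T_0=\bigotimes_{l\in L}\HH_0(\A_l),\qquad Q_k=\bigotimes_{l\in L}q_{k,l}.
$$
If $L$ is infinite, $\T_0$ is understood as the span of the simple tensors which agree, at all but finitely many places, with the unit or with some $Q_k$. Each element of $\T_0$ commutes with $Q_m$ for large $m$. The closure of $\T_0$ with respect to $(Q_k)$ is, by definition, the {\it monotone tensor product}
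$$
\T=\overline{\bigotimes_{l\in L}}\,\HH(\A_l).
$$

The algebra $\T_0$ acts factorwise on ${\bf W}=\bigotimes_lW_l$, the span of the simple tensors with almost all entries equal to $\Omega_l$. Each vector of ${\bf W}$ is fixed by some $Q_k$, so the action extends to $\T$ by Lemma 2.2. The vector ${\bf\Omega}=\bigotimes_l\Omega_l$ gives the {\it tensor product state}
$$
(\overline{\otimes}_l\,\widehat\mu_l)([x_n])=\lim_n\,(\otimes_l\,\widehat\mu_l)(x_n)
=\langle{\bf\Omega},[x_n]{\bf\Omega}\rangle .
$$

\heading{Free products}

For $l\in L$ and $k\geq1$ define projections in $\T_0$ by
$$
r_k^{(l)}=\bigotimes_{l'\neq l}q_{k,l'},\qquad p_k^{(l)}=r_k^{(l)}-r_{k-1}^{(l)},
$$
with the unit at place $l$ and with $r_0^{(l)}=0$. For fixed $l$, the $p_k^{(l)}$ are mutually orthogonal and commute with the factor $\HH_0(\A_l)$.

\stat{Lemma 4.1} {\it The formula
$$
S_l\big((y_k)_{k\geq1}\big)=\sum_{k=1}^{\infty}y_k\ot p_k^{(l)}
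$$
defines a unital *-homomorphism from the algebra of all sequences in $\HH_0(\A_l)$, with termwise operations, into $\T$.}

\pf By orthogonality, each partial sum is a *-homomorphism. For $k\geq m$ we have $r_k^{(l)}Q_m=Q_m$, whence $p_k^{(l)}Q_m=0$ for $k>m$. So the partial sums form a stable sequence. For $y_k=1$ they are the $r_n^{(l)}$, and the sequence $(1-r_n^{(l)})$ is null. \eop

\stat{Theorem 4.2 {\rm(Lenczewski)}} {\it For any family $(\A_l)_{l\in L}$ of unital *-algebras, formula {\rm(\ref{j})} defines a unital *-homomorphism
$$
j:\ *_{l\in L}\A_l\longrightarrow\overline{\bigotimes_{l\in L}}\,\HH(\A_l),
$$
and for any states $\mu_l$ on $\A_l$,}
$$
*_{l\in L}\mu_l=(\overline{\otimes}_{l\in L}\,\widehat\mu_l)\circ j .
$$

\pf By Lemma 4.1, the map $X\mapsto S_l((X(k))_k)$ is a unital *-homomorphism on $\A_l$. These maps determine $j$. By the same lemma, $e_l=S_l((1-q_{k,l})_k)$ is a projection. We claim that, on ${\bf W}$,
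\begin{itemize}
\item[(a)] $e_l{\bf\Omega}=0$;
\item[(b)] $e_le_{l'}=0$ for $l\neq l'$;
\item[(c)] $(1-e_l)j(X)(1-e_l)=0$ for $X\in\ker\mu_l$.
\end{itemize}
Identity (a) holds because $q_{k,l}\Omega_l=\Omega_l$ for every $k\geq 1$. For (b), the product of two partial sums is a sum of products of commuting projections
$$
(1-q_{k,l})\,p_k^{(l)}\,(1-q_{k',l'})\,p_{k'}^{(l')}.
$$
By symmetry suppose that $k\leq k'$. Then $p_k^{(l)}\leq q_{k,l'}\leq q_{k',l'}$, so the two middle factors have product zero. For (c), Lemma 4.1 shows that the left side is $S_l((q_{k,l}X(k)q_{k,l})_k)$, and every term of this series acts as zero by (\ref{key}).

Now take a product (\ref{word}), and put $w_0={\bf\Omega}$ and $w_i=j(X_i)w_{i-1}$. By (a), $e_{l_1}w_0=0$. If $e_{l_i}w_{i-1}=0$, then $w_i=e_{l_i}w_i$ by (c), and so, for $i<n$, $e_{l_{i+1}}w_i=0$ by (b). Hence $w_n$ lies in the range of $e_{l_n}$, which is orthogonal to ${\bf\Omega}$ by (a). Thus the state $(\overline{\otimes}_l\,\widehat\mu_l)\circ j$ vanishes on all products (\ref{word}). \eop

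\stat{Corollary 4.3} {\it With respect to the tensor product state, the algebras $j(\A_l)$ are free, and $j(X)$ has the same distribution as $X\in\A_l$. If $j^{(m)}(X)$ is the $m$-th partial sum of {\rm(\ref{j})}, then every mixed moment of the variables $j^{(m)}(X)$ equals the corresponding free moment for all large $m$.}

\pf The first sentence is contained in the theorem. The second follows because products in $\T$ are termwise and the limit defining the state is eventually constant. \eop

\heading{The defining relation}

In place of (\ref{rel}), Section 5 of [L2] imposes
\begin{equation}\label{old}
(1-q_m)X(k)=0\qquad(k<m)
\end{equation}
for all $X\in\A$, with the units of the copies identified. Taking adjoints shows that (\ref{old}) implies (\ref{rel}). But for $X=1$ it gives $q_m=1$ for all $m\geq2$, which fails for the operators (\ref{rep}) whenever $\dim V>1$. There are two ways to keep (\ref{old}), both at the price of changing the states.

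The first is to assume, as in [F-L], that $\A=\C1\oplus\A^0$ for a *-subalgebra $\A^0$, and to impose (\ref{old}) on $\A^0$ only. For $X\in\A^0$, let $X(k)$ act as its operator in (\ref{rep}) multiplied by $q_{k+1}$. This gives a representation satisfying (\ref{old}) and (\ref{key}). Our proof used only (\ref{rel}) and (\ref{key}), so Theorem 4.2 holds for these algebras and states as well.

The second is to take (\ref{old}) literally. Then $\HH_0(\A)$ is the free product of the copies of $\A$ and $\C[q_1]$, the closure adds nothing, and (\ref{j}) becomes
\begin{equation}\label{two}
j(X)=X(1)\otimes r_1^{(l)}+X(2)\otimes(1-r_1^{(l)}),\qquad X\in\A_l .
\end{equation}
In this reading the theorem remains true for two algebras, but the formula fails for three.

\stat{Proposition 5.1} {\it Let $j$ be given by {\rm(\ref{two})}.}
\begin{itemize}
\item[(i)] {\it If $L=\{1,2\}$, there are states $\widehat\mu_l$, each depending only on $\mu_l$, such that $\mu_1*\mu_2=(\widehat\mu_1\otimes\widehat\mu_2)\circ j$.}
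\item[(ii)] {\it If $L=\{1,2,3\}$ and each $\A_l$ is the group algebra of $\mathbb Z$ with its canonical trace $\mu_l$, then no state $\varphi$ on $\T_0$ satisfies $\varphi\circ j=*_l\mu_l$.}
\end{itemize}

\pf (i) Given $(\A,\mu)$, take two copies $V_1^\circ,V_2^\circ$ of $\omega^\perp\subset V$. Let $F$ be the direct sum of $\C\omega$ and all alternating tensor products of these two spaces. We call simple tensors in $F$ words, $\omega$ being the empty word. The free product construction [V] gives unital *-representations $\lambda_1,\lambda_2$ of $\A$ on $F$ with the following property. If $\mu(X)=0$, then $\lambda_i(X)$ prefixes the letter $\pi(X)\omega\in V_i^\circ$ to any word which does not begin in $V_i^\circ$. Let $X(1)$ act by $\lambda_1$, the other copies by $\lambda_2$, and $q_1$ as the projection onto words of even length. Let $\widehat\mu$ be the state given by $\omega$.

Apply the factors of (\ref{word}) successively to $\omega_1\otimes\omega_2$. By (\ref{two}), on a tensor product of two words each factor acts on its own word, through $\lambda_1$ or $\lambda_2$ according to the parity of the length of the other word. By induction, every factor lengthens its word by one. Indeed, between two consecutive factors from the same algebra the other word grows by exactly one letter, so these two factors use different $\lambda_i$. The final vector is therefore orthogonal to $\omega_1\otimes\omega_2$.

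(ii) Suppose that $\varphi$ exists. As $\T_0$ is spanned by unitaries, it acts by bounded operators on the GNS Hilbert space of $\varphi$. The closed subspace $K$ generated from the cyclic vector by the image of $j$ carries the regular representation of the free group on the generators $g_l\in\A_l$. By (\ref{two}), $1-q_{1,3}$ commutes with $j(g_1)$ and $j(g_2)$, and on its range these act as the commuting operators $g_1(2)$ and $g_2(2)$. Hence
$$
(1-q_{1,3})\,j(c-1)=0,\qquad c=g_1g_2g_1^{-1}g_2^{-1}.
$$
Since $c$ has infinite order, $j(c-1)K$ is dense in $K$. So $q_{1,3}$ fixes $K$ pointwise, and by symmetry so do $q_{1,1}$ and $q_{1,2}$. Then $j(g_l)=g_l(1)$ on $K$ for each $l$. These operators commute, which is impossible in the regular representation of a nonabelian group. \eop

\bigskip
\begin{center}{\sc References}\end{center}
\noindent
[Av] {\sc D.~Avitzour}, ``Free products of $C^*$-algebras'', {\it Trans. Amer. Math. Soc.} {\bf 271} (1982), 423--435.\\[3pt]
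{}[Be] {\sc S.~Berberian}, {\it Baer *-Rings}, Springer-Verlag, 1972.\\[3pt]
{}[F-L] {\sc U.~Franz, R.~Lenczewski}, ``Limit theorems for the hierarchy of freeness'', arXiv:math/0103032.\\[3pt]
{}[F-L-S] {\sc U.~Franz, R.~Lenczewski, M.~Sch\"urmann}, ``The GNS construction for the hierarchy of freeness'', Preprint No.~9/98, Wroc{\l}aw University of Technology, 1998.\\[3pt]
{}[L1] {\sc R.~Lenczewski}, ``Unification of independence in quantum probability'', {\it Infin. Dimens. Anal. Quantum Probab. Relat. Top.} {\bf 1} (1998), 383--405.\\[3pt]
{}[L2] {\sc R.~Lenczewski}, ``Reduction of free independence to tensor independence'', {\it Infin. Dimens. Anal. Quantum Probab. Relat. Top.} {\bf 7} (2004). All our references are to the version arXiv:math/0210358.\\[3pt]
{}[L3] {\sc R.~Lenczewski}, ``Motzkin path decompositions of functionals in noncommutative probability'', arXiv:2004.00898.\\[3pt]
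{}[VD-V] {\sc A.~Van Daele, J.~Vercruysse}, ``Multiplier algebras and local units'', arXiv:2507.08769.\\[3pt]
{}[V] {\sc D.~Voiculescu}, ``Symmetries of some reduced free product $C^*$-algebras'', in {\it Operator Algebras and their Connections with Topology and Ergodic Theory}, Lecture Notes in Math. {\bf 1132} (1985), 556--588.
\end{document}
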